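\documentclass{amsproc}
\usepackage[arrow, matrix]{xy}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Set}{\textnormal{\bf Set}}
\newcommand{\iso}{\cong}
\newcommand{\comp}{\circ}
\newcommand{\seq}[1]{\langle #1 \rangle}
\DeclareMathOperator*{\colim}{\textnormal{colim}}

\begin{document}

\title{Multitensors, monads and presentations of enriched graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short and elementary proof of Weber's theorem on the monad $\Gamma E$ which a distributive multitensor $E$ on $V$ induces on the category of $V$-graphs: $\Gamma E$ preserves coproducts, and it is accessible, cartesian or local right adjoint exactly when $E$ is. The method is to present graphs by labelled edges, and the left adjoints are obtained by subdividing these edges. No use is made of density, Kan extensions or generic factorisations, and the hypothesis of local presentability is removed.
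\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The arrows of the free category on a graph are its paths. The same description holds in the enriched setting \cite{Wolff}, and it does not need the tensor product to have invertible coherences. A lax monoidal structure on a category $V$ is called a \emph{multitensor} \cite{BW}. When a multitensor $E$ preserves coproducts in each variable, the formula
\[ \Gamma E(X)(a,b) = \coprod_{a=x_0,...,x_n=b} E_n(X(x_0,x_1),...,X(x_{n-1},x_n)) \]
defines a monad on the category $\ca GV$ of $V$-graphs, whose algebras are the categories enriched in $E$. The monads for strict $n$-categories arise by iterating this construction.

The main theorem of Weber's study of $\Gamma$, theorem(3.3.1) of \cite{Weber}, says that $\Gamma E$ preserves coproducts, and that under suitable conditions on $V$ it is $\lambda$-accessible, cartesian or local right adjoint iff $E$ is. Its proof rests on a fair amount of preparation. Accessibility uses a description of colimits in $\ca GV$ by Kan extensions and a combinatorial finality lemma. Local right adjointness uses the theory of locally c-presentable categories, the construction of a dense subcategory of $\ca GV$, the extension of partial adjoints along dense functors, and the generic factorisations of \cite{Fam}.

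Our purpose is to prove the whole theorem without this preparation. We specify a graph by a set of objects and a family of edges labelled in $V$, so that maps out of it are given edge by edge. The graph $\Gamma E(X)$ has one edge for each path in $X$. Sorting these edges by their images in a filtered colimit proves at once that the colimit exists and that $\Gamma E$ preserves it. The identity and $(\Gamma E)^2$ have presentations of the same form, so one argument deals with the cartesianness of the unit and the multiplication, in both directions. The left adjoints are written down directly: present a graph by connected edges, and replace each edge by a string of edges. This last step is the largest saving, and it needs no colimits in $V$ other than coproducts.

Several ingredients come from earlier work. From \cite{Weber} and its precursor \cite{BCW} we take the construction $\Gamma$, the recovery of $E$ from the effect of $\Gamma E$ on sequences, the indexing categories $J_p$ of section(\ref{ssec:colimits}), and the idea of checking pullbacks summand by summand. Our subdivision, in the case of a single connected edge, is the generic factorisation found in section(3.6) of \cite{Weber}. The substitution product $E \comp F$ is a variant of that of \cite{DS,BW}, and its compatibility with $\Gamma$ appears in \cite{BCW}. For ordinary tensor products, colimits of enriched graphs are treated in \cite{BCSW}, and the finitariness of the free $V$-category monad is due to Kelly and Lack \cite{KL}. For the cartesian product, its cartesianness is treated in \cite{Leinster} and, over an extensive base, in \cite{Fujii}. None of these results is assumed here.

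The paper is arranged as follows. Section(\ref{sec:presentations}) introduces presentations and describes $\Gamma$ in terms of them. The main result, theorem(\ref{thm:main}), is stated and proved in section(\ref{sec:main}). Section(\ref{sec:further}), which that proof does not need, derives by the same means two further theorems of \cite{Weber}: the characterisation of the monads $\Gamma E$, and the equivalence between multitensors and operads. Appendix(\ref{sec:appendix}) checks that the hypotheses of \cite{Weber} imply ours.

\emph{Notation and terminology}. Throughout, $V$ is a locally small category with small coproducts, $\emptyset$ is its initial object, and $\lambda$ is an infinite regular cardinal. An object $C$ is \emph{connected} when $V(C,-)$ preserves coproducts. A category with pullbacks is \emph{extensive} when it has small coproducts which are disjoint and stable under pullback \cite{CLW}. A natural transformation is \emph{cartesian} when its naturality squares are pullbacks. A functor $T:\ca A \to \ca B$ is a \emph{local right adjoint} when each induced functor $\ca A/X \to \ca B/TX$ has a left adjoint.

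\section{Presentations of enriched graphs}
\label{sec:presentations}

In this section we recall the objects of study and set up the notation in which the proof is carried out.

\subsection{Edges and paths}
A \emph{$V$-graph} $X$ has a set $X_0$ of objects and a hom $X(a,b) \in V$ for each $a,b \in X_0$. A morphism $h:X \to Y$ of $\ca GV$ is a function on objects together with maps $X(a,b) \to Y(ha,hb)$. An endofunctor of $\ca GV$ is \emph{over $\Set$} when it leaves object sets and object functions unchanged, and a transformation between two such is over $\Set$ when its components are identities on objects.

A \emph{path} of length $n \geq 0$ from $a$ to $b$, in a set or in a graph, is a sequence $p=(p_0,...,p_n)$ of elements or objects with $p_0=a$ and $p_n=b$. For a path $p$ in $X$ we put
\[ Xp = (X(p_0,p_1),...,X(p_{n-1},p_n)) \in V^n. \]
A morphism $h:X \to Y$ gives a path $hp$ in $Y$ and a map $h_p:Xp \to Y(hp)$ in $V^n$.

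\begin{definition}
Let $S$ be a set, and suppose given a set of \emph{edges} $e:a_e \to b_e$, where $a_e,b_e \in S$, each with a \emph{label} $A_e \in V$. The graph \emph{presented} by these data has object set $S$, and its hom from $a$ to $b$ is $\coprod_{e:a \to b} A_e$.
\end{definition}

By the universal property of coproducts, a morphism from this graph to a graph $W$ is the same thing as
\begin{equation}\label{eq:out}
\text{a function } f:S \to W_0 \text{ and a map } A_e \to W(fa_e,fb_e) \text{ for each edge } e.
\end{equation}
Every graph is presented by its homs, and edges with initial labels may be deleted from any presentation.

For $Z \in V^n$, let $\seq Z$ be the graph presented by $\{0,...,n\}$ and edges $(i-1) \to i$ labelled $Z_i$. It is functorial in $Z$, and the path $\iota=(0,...,n)$ satisfies $\seq Z\iota = Z$. A morphism $\seq Z \to X$ is a path $p$ of length $n$ together with a map $Z \to Xp$.

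\subsection{Monads from multitensors}
\label{ssec:Gamma}
A \emph{multitensor} $E$ on $V$ consists of functors $E_n:V^n \to V$ for $n \in \N$, and natural transformations
\[ u:1_V \to E_1 \qquad\qquad \sigma:E_k(E_{n_1},...,E_{n_k}) \to E_{n_1+...+n_k} \]
satisfying the unit and associative laws of a lax monoidal category. It is \emph{distributive} when each $E_n$ preserves coproducts, including the empty one, in each variable. It is convenient to define $\Gamma$ on more general families of functors.

\begin{definition}
A \emph{collection} $F$ is a set-indexed family of functors $F_t:V^{|t|} \to V$, where $|t| \in \N$. A morphism $\alpha:F \to F'$ assigns to each index $t$ an index $t'$ with $|t'|=|t|$, and a natural transformation $\alpha_t:F_t \to F'_{t'}$. For $X \in \ca GV$, the graph $\Gamma F(X)$ is presented by the set $X_0$ and an edge
\[ (t,p):p_0 \to p_{|t|} \quad \text{labelled} \quad F_t(Xp) \]
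for each index $t$ and each path $p$ of length $|t|$ in $X$.
\end{definition}

A morphism of graphs $h$ sends the edge $(t,p)$ to $(t,hp)$ by means of $F_t(h_p)$, and a morphism of collections $\alpha$ sends it to $(t',p)$ by means of $\alpha_t$. So $\Gamma F$ is an endofunctor of $\ca GV$ and $\Gamma\alpha$ is a natural transformation, both over $\Set$. If $I$ is the collection whose only member is $1_V$, then $\Gamma I$ is the identity.

Let $E=(E_n)_{n \in \N}$ be distributive, and let $E \comp F$ be the collection of the functors $E_k(F_{t_1},...,F_{t_k})$, indexed by the finite sequences $(t_1,...,t_k)$. Consecutive paths of lengths $|t_1|,...,|t_k|$ amount to one path of length $|t_1|+...+|t_k|$, and so distributivity gives
\[ \Gamma E \, \Gamma F \iso \Gamma(E \comp F). \]
For a distributive multitensor, $u:I \to E$ and $\sigma:E \comp E \to E$ are morphisms of collections. \emph{The monad} $\Gamma E$ is the one with unit $\eta=\Gamma u$ and multiplication $\mu=\Gamma\sigma$. Its axioms, read one edge at a time, are those of $E$.

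Finally, any path from $0$ to $n$ in $\seq Z$ other than $\iota$ passes through an initial hom. Hence for distributive $E$ the inclusion of the edge $(n,\iota)$ is an isomorphism
\begin{equation}\label{eq:recover}
E_n(Z) \iso \Gamma E\seq Z(0,n),
\end{equation}
natural in $Z \in V^n$.

\section{Properties of the monad $\Gamma E$}
\label{sec:main}

\subsection{The main theorem}
A multitensor is \emph{$\lambda$-accessible} when every $E_n$ preserves $\lambda$-filtered colimits. It is \emph{cartesian} (resp. \emph{local right adjoint}) when $u$ and $\sigma$ are cartesian and every $E_n$ preserves pullbacks (resp. is a local right adjoint). The same words are used for a monad, with its endofunctor, unit and multiplication in place of $E_n$, $u$ and $\sigma$.

\begin{theorem}\label{thm:main}
Let $E$ be a distributive multitensor on a category $V$ with coproducts.
\begin{enumerate}
\item The functor $\Gamma E$ preserves coproducts.\label{main:sums}
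\item If $V$ has $\lambda$-filtered colimits, then $E$ is $\lambda$-accessible iff $\Gamma E$ is.\label{main:acc}
\item If $V$ has pullbacks and is extensive, then $E$ is cartesian iff the monad $\Gamma E$ is.\label{main:cart}
\item If $V$ has pullbacks and each of its objects is a coproduct of connected ones, then $E$ is local right adjoint iff the monad $\Gamma E$ is.\label{main:lra}
\end{enumerate}
\end{theorem}

\begin{remark}
In theorem(3.3.1) of \cite{Weber}, part (\ref{main:cart}) is stated under the hypothesis of our part (\ref{main:lra}), and part (\ref{main:lra}) is stated for locally $\lambda$-c-presentable $V$. By lemma(\ref{lem:hyp}) these hypotheses imply ours, so theorem(\ref{thm:main}) contains that result.
\end{remark}

\subsection{Coproducts and filtered colimits}
\label{ssec:colimits}

\begin{proof}
(\emph{of theorem(\ref{thm:main})(\ref{main:sums})}).
By (\ref{eq:out}), a disjoint union of presentations presents the coproduct. Thus a path $p$ in $X=\coprod_j X_j$ either lies in a single $X_j$, or passes through an initial hom, in which case $E_n(Xp)$ is initial. Deleting the edges of the second kind from the presentation of $\Gamma E(X)$ leaves the disjoint union of the presentations of the $\Gamma E(X_j)$.
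\end{proof}

We use the standard fact that for an object $x$ of a filtered category $\ca A$, the projection $x/\ca A \to \ca A$ is final. In other words, a cocone on $\ca A$ is a colimit iff its restriction to $x/\ca A$ is.

\begin{proposition}\label{prop:filtered}
Suppose that $V$ has $\lambda$-filtered colimits, and let $(X_j)_{j \in J}$ be a $\lambda$-filtered diagram in $\ca GV$. There is a cocone $\kappa_j:X_j \to K$ such that $\Gamma F(\kappa_j)$ is a colimit cocone for every collection $F$ whose members preserve $\lambda$-filtered colimits.
\end{proposition}
\begin{proof}
Let $\kappa_j:(X_j)_0 \to S$ be the colimit of the object sets. For a path $p$ of length $n$ in $S$, let $J_p$ be the category of pairs $(j,q)$, where $q$ is a path in $X_j$ with $\kappa_jq=p$. Its arrows $(j,q) \to (j',q')$ are the arrows $j \to j'$ which carry $q$ to $q'$. This category is $\lambda$-filtered, because $J$ is, because $p$ lifts to some $X_j$, and because fewer than $\lambda$ lifts of $p$ to one $X_j$ become equal at some later stage. Give $K$ the object set $S$ and the homs
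\[ K(a,b) = \colim_{(j,q) \in J_{(a,b)}} X_jq. \]
The colimit injections make the $\kappa_j$ into a cocone of graphs. We claim that for every $p$ this cocone exhibits
\begin{equation}\label{eq:pathwise}
Kp = \colim_{(j,q) \in J_p} X_jq \qquad \text{in } V^n.
\end{equation}
Indeed, the $i$-th coordinate of this cocone is the restriction of a colimit cocone along the functor $J_p \to J_{(p_{i-1},p_i)}$ which keeps only the $i$-th step of a path. Choose $(j,q) \in J_p$. This functor is an isomorphism between the coslices under $(j,q)$ and under its image, since both are copies of $j/J$. As colimits may be tested on these coslices, (\ref{eq:pathwise}) follows.

Now apply (\ref{eq:out}), sorting the edges $(t,q)$ of the graphs $\Gamma F(X_j)$ according to the path $p=\kappa_jq$. A cocone $\Gamma F(X_j) \to W$ consists of a function $f:S \to W_0$ and, for each $t$ and each path $p$ of length $n=|t|$ in $S$, a cocone
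\[ F_t(X_jq) \to W(fp_0,fp_n) \qquad\qquad (j,q) \in J_p. \]
Since $F_t$ preserves the colimit (\ref{eq:pathwise}), the latter is a single map $F_t(Kp) \to W(fp_0,fp_n)$. By (\ref{eq:out}) again, these are the data of a morphism $\Gamma F(K) \to W$.
\end{proof}

\begin{proof}
(\emph{of theorem(\ref{thm:main})(\ref{main:acc})}).
The case $F=I$ of proposition(\ref{prop:filtered}) says that $K$ is the colimit of the $X_j$. If $E$ is $\lambda$-accessible, the case $F=E$ says that $\Gamma E$ preserves it.

When the diagram of object sets is constant one has $J_{(a,b)} \iso J$, so the colimit is formed hom by hom. In particular $\seq{-}:V^n \to \ca GV$ preserves $\lambda$-filtered colimits. If $\Gamma E$ does too, then so does $Z \mapsto \Gamma E\seq Z(0,n)$, which is $E_n$ by (\ref{eq:recover}).
\end{proof}

\subsection{Cartesianness}
In this section $V$ is extensive and has pullbacks. A commutative square $Q$ in $\ca GV$, with top left vertex $P$, gives a square of object sets, and a square $Qp$ in $V^n$ for each path $p$ of length $n$ in $P$. It is a pullback iff the square of object sets and all the $Qp$ are pullbacks, and paths of length one suffice. For these conditions give the universal property directly, and every cospan can be completed to a square satisfying them.

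\begin{lemma}\label{lem:sums}
Suppose that a commutative square in $V$ as on the left
\[ \xymatrix{{\coprod_{l \in L} P_l} \ar[r] \ar[d] & {\coprod_{n \in N} B_n} \ar[d] \\ {\coprod_{m \in M} A_m} \ar[r] & {\coprod_{r \in R} C_r}}
\qquad\qquad
\xymatrix{L \ar[r] \ar[d] & N \ar[d] \\ M \ar[r] & R} \]
maps summands to summands as prescribed by the square of sets on the right, and that the latter is a pullback. Then the left square is a pullback iff for each $l=(m,n) \in L$, lying over $r$ say, the square of summands $P_l$, $A_m$, $B_n$, $C_r$ is a pullback.
\end{lemma}
\begin{proof}
Since coproducts are stable and disjoint, the pullback of the cospan on the left is $\coprod_{(m,n) \in L} A_m \times_{C_r} B_n$. The comparison map into it is the coproduct of the comparison maps $P_l \to A_m \times_{C_r} B_n$. In an extensive category a coproduct of maps is invertible iff each of them is.
\end{proof}

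\begin{proposition}\label{prop:cart}
Let $\alpha:F \to F'$ be a morphism of collections.
\begin{enumerate}
\item $\Gamma F$ preserves pullbacks iff every $F_t$ does.\label{cart:functor}
\item $\Gamma\alpha$ is cartesian iff every $\alpha_t$ is.\label{cart:transf}
\end{enumerate}
\end{proposition}
\begin{proof}
All the squares to be tested are pullbacks on objects, so only their homs matter.

(\ref{cart:functor}): Let $Q$ be a pullback of graphs, with vertex $P=X \times_W Y$. A path in $P$ is a pair of paths in $X$ and $Y$ with the same image in $W$. So in each hom of $\Gamma F(Q)$ the sets of edges form a pullback. By lemma(\ref{lem:sums}), $\Gamma F(Q)$ is a pullback iff all the squares $F_t(Qp)$ are. Every $Qp$ is a pullback in $V^{|t|}$, and every pullback $D$ in $V^{|t|}$ arises in this way, namely as $\seq D\iota$.

(\ref{cart:transf}): In each hom of the naturality square of $\Gamma\alpha$ at $h:X \to Y$ the sets of edges again form a pullback, because $\alpha$ changes only the first entry of an edge $(t,p)$ and $h$ changes only the second. By lemma(\ref{lem:sums}), this square is a pullback iff the naturality square of each $\alpha_t$ at each $h_p$ is. Every map $k$ of $V^{|t|}$ arises in this way, namely as $\seq k_{\iota}$.
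\end{proof}

\begin{proof}
(\emph{of theorem(\ref{thm:main})(\ref{main:cart})}).
Apply proposition(\ref{prop:cart}) to $E$, $u$ and $\sigma$.
\end{proof}

\subsection{Local right adjointness}
Given a functor $T:\ca A \to \ca B$ and maps $f:Y \to TX$ and $h:X' \to X$, a \emph{lift of $f$ along $h$} is a map $f':Y \to TX'$ with $T(h)f'=f$. These lifts form a functor of $h \in \ca A/X$. By the definition of an adjoint, $T$ is a local right adjoint iff this functor is representable for every $f$.

\begin{proof}
(\emph{of theorem(\ref{thm:main})(\ref{main:lra})}).
By lemma(\ref{lem:hyp}) $V$ is extensive, so proposition(\ref{prop:cart})(\ref{cart:transf}) takes care of the units, $\sigma$ and $\mu$. It remains to compare the functors.

Suppose that every $E_n$ is a local right adjoint, and let $f:Y \to \Gamma E(X)$. Decompose the homs of $Y$, so as to present $Y$ by edges $e:a_e \to b_e$ with connected labels $C_e$. By (\ref{eq:out}) and connectedness, $f$ amounts to a function $f_0:Y_0 \to X_0$ together with, for each $e$, a path $p^e$ from $f_0a_e$ to $f_0b_e$, of length $n_e$ say, and a map $g_e:C_e \to E_{n_e}(Xp^e)$. Let $z^e:Z^e \to Xp^e$ represent the lifts of $g_e$.

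Describing maps $Y \to \Gamma E(X')$ in the same way, we find that a lift of $f$ along $h:X' \to X$ consists of
\begin{itemize}
\item[(i)] a function $\phi:Y_0 \to X'_0$ with $h\phi=f_0$;
\item[(ii)] for each $e$, a path $q^e$ from $\phi a_e$ to $\phi b_e$ with $hq^e=p^e$;
\item[(iii)] for each $e$, a lift of $g_e$ along $h_{q^e}$, or equivalently a map $Z^e \to X'q^e$ over $Xp^e$.
\end{itemize}
Let $L$ be obtained from $Y$ by replacing each edge $e$ with the string $\seq{Z^e}$. Precisely, $L$ is presented by the set
\[ \big(Y_0 \sqcup \{(e,i) : 0 \leq i \leq n_e\}\big) \,\big/\, \big((e,0) \sim a_e,\ (e,n_e) \sim b_e\big) \]
and edges $(e,i-1) \to (e,i)$ labelled $Z^e_i$, for $1 \leq i \leq n_e$. (When $n_e=0$ this identifies $a_e$ with $b_e$.) By (\ref{eq:out}), a morphism $L \to X'$ consists of a function $\phi:Y_0 \to X'_0$, paths $q^e$ of length $n_e$ from $\phi a_e$ to $\phi b_e$, and maps $Z^e \to X'q^e$. In particular $(f_0,p^e,z^e)$ defines a morphism $L \to X$, and the morphisms $L \to X'$ over $X$ are exactly the data (i)--(iii), naturally in $h$. So $L \to X$ represents the lifts of $f$.

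Conversely suppose that $\Gamma E$ is a local right adjoint, and let $g:A \to E_n(Z)$. By (\ref{eq:recover}), the path $(0,n)$ and the map $g$ define $f:\seq A \to \Gamma E\seq Z$, and the lifts of $g$ along $k:Z' \to Z$ are the lifts of $f$ along $\seq k$. If $\ell:L \to \seq Z$ represents the lifts of $f$, these are in turn the morphisms $L \to \seq{Z'}$ over $\seq Z$. Now $\seq k$ is the identity on objects, and on all homs other than those from $i-1$ to $i$. So such a morphism is forced to agree with $\ell$ except on the homs lying over these, and what remains of it is a map $L^{\sharp} \to Z'$ over $Z$, where
\[ L^{\sharp}_i = \coprod_{\ell a=i-1,\ \ell b=i} L(a,b). \]
So the map $L^{\sharp} \to Z$ induced by $\ell$ represents the lifts of $g$.
\end{proof}

This completes the proof of theorem(\ref{thm:main}).

\section{Path-like monads and operads}
\label{sec:further}

Presentations also give quick access to the other two general results of \cite{Weber} on the passage from multitensors to monads. Both follow from a description of the transformations out of $\Gamma F$, which is a form of the Kan extension viewpoint of \cite{BCW}.

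\subsection{Characterisation of the monads $\Gamma E$}
For an endofunctor $T$ of $\ca GV$ over $\Set$, let $\overline T$ be the collection of the functors $\overline T_n(Z)=T\seq Z(0,n)$ for $n \in \N$. For a path $p$ in $X$, let $\overline p:\seq{Xp} \to X$ be given by $p$ and the identity of $Xp$.

\begin{lemma}\label{lem:yoneda}
Restriction to the edges $(t,\iota)$ of the graphs $\Gamma F\seq Z$ is a bijection from transformations $\theta:\Gamma F \to T$ over $\Set$ to morphisms of collections $\alpha:F \to \overline T$.
\end{lemma}
\begin{proof}
The morphism $\Gamma F(\overline p)$ sends the edge $(t,\iota)$ identically to $(t,p)$. So naturality forces $\theta_X$ to be given on $(t,p)$ by
\[ \xymatrix@C=3.5em{{F_t(Xp)} \ar[r]^-{\alpha_t} & {T\seq{Xp}(0,n)} \ar[r]^-{T\overline p} & {TX(p_0,p_n)}} \]
where $n=|t|$. For any $\alpha$ this formula is natural in $X$, since $h\,\overline p=\overline{hp}\,\seq{h_p}$, and it restricts to $\alpha$, since $\overline{\iota}$ is an identity.
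\end{proof}

In particular, for distributive $E=(E_n)$, lemma(\ref{lem:yoneda}) and (\ref{eq:recover}) show that
\begin{equation}\label{eq:full}
\text{each transformation } \Gamma F \to \Gamma E \text{ over } \Set \text{ is } \Gamma\alpha \text{ for a unique } \alpha:F \to E.
\end{equation}
Following \cite{Weber}, $T$ is called \emph{distributive} when $\overline T$ is, and \emph{path-like} when the transformation $\pi:\Gamma\overline T \to T$ corresponding to the identity of $\overline T$ is invertible.

\begin{theorem}\label{thm:char}
\emph{(\cite{Weber} theorem(4.2.4))} A monad $T$ on $\ca GV$ over $\Set$ is isomorphic to $\Gamma E$ for some distributive multitensor $E$ iff it is distributive and path-like. In that case $E \iso \overline T$, with unit and substitution obtained by restricting those of $T$.
\end{theorem}
\begin{proof}
If $T=\Gamma E$ then $\overline T \iso E$ by (\ref{eq:recover}), and $\pi$ is $\Gamma$ of this isomorphism. Conversely put $E=\overline T$ and transport the monad structure of $T$ along $\pi$. By (\ref{eq:full}) the resulting unit and multiplication are $\Gamma u$ and $\Gamma\sigma$ for unique $u:I \to E$ and $\sigma:E \comp E \to E$. The two sides of each monad axiom are $\Gamma$ of the two sides of the corresponding multitensor axiom. So the latter hold by the uniqueness in (\ref{eq:full}).
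\end{proof}

\subsection{Multitensors and operads}
Let $E$ be a distributive cartesian multitensor. An \emph{$E$-multitensor} is a cartesian morphism of multitensors $A \to E$, and a \emph{$\Gamma E$-operad over $\Set$} is a cartesian morphism $T \to \Gamma E$ of monads over $\Set$. In both cases the morphisms are commutative triangles. The argument below that $T$ is distributive and path-like is that of lemma(4.5.3) of \cite{Weber}.

\begin{theorem}
\emph{(\cite{Weber} theorem(6.1.1))} If $V$ is extensive and has pullbacks, then $\Gamma$ is an equivalence from $E$-multitensors to $\Gamma E$-operads over $\Set$.
\end{theorem}
\begin{proof}
Coproduct cocones are stable under pullback, so any $A=(A_n)$ with a cartesian morphism to $E$ is distributive. Thus $\Gamma$ is defined on $E$-multitensors, and it takes them to operads by proposition(\ref{prop:cart}). It is fully faithful by (\ref{eq:full}), which also shows that $\Gamma\alpha$ is a morphism of monads iff $\alpha$ is a morphism of multitensors.

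Let $\theta:T \to \Gamma E$ be an operad. The homs from $0$ to $n$ of its naturality squares at the maps $\seq k$ give a cartesian morphism $\overline T \to E$, so $T$ is distributive. Those at the maps $\overline p$ exhibit $\overline T_n(Xp) \to TX(a,b)$ as the pullback of the coproduct inclusion $E_n(Xp) \to \Gamma E(X)(a,b)$, so $T$ is path-like. By theorem(\ref{thm:char}) and (\ref{eq:full}), $\theta$ is isomorphic to $\Gamma$ of the morphism $\overline T \to E$, which is therefore an $E$-multitensor.
\end{proof}

\appendix

\section{Comparison of hypotheses}
\label{sec:appendix}

\subsection{Connected objects and local presentability}
The category $V$ is \emph{locally $\lambda$-c-presentable} when it is cocomplete and has a set of connected $\lambda$-presentable objects, such that every object is a coproduct of $\lambda$-filtered colimits of these. The following facts are well known, and are also found in the appendix of \cite{Weber}.

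\begin{lemma}\label{lem:hyp}
Each of the following conditions implies the next.
\begin{enumerate}
\item $V$ is locally $\lambda$-c-presentable.\label{hyp:1}
\item $V$ has pullbacks, and every object is a coproduct of connected ones.\label{hyp:2}
\item $V$ has pullbacks and is extensive.\label{hyp:3}
\end{enumerate}
\end{lemma}
\begin{proof}
(\ref{hyp:1})$\Rightarrow$(\ref{hyp:2}): A cocomplete category with a strong generator of $\lambda$-presentable objects is complete (\cite{AR} theorem(1.20) and corollary(1.28)). A filtered colimit of connected objects is connected, because connected limits commute with coproducts in $\Set$.

(\ref{hyp:2})$\Rightarrow$(\ref{hyp:3}): The functors $V(C,-)$, for $C$ connected, preserve pullbacks and coproducts and jointly reflect isomorphisms. Disjointness and stability assert the invertibility of certain comparison maps between objects built from pullbacks and coproducts. They hold in $\Set$, and therefore in $V$.
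\end{proof}

\end{document}
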